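# Rationality of archimedean Ichino–Ikeda integrals for unitary groups of arbitrary signature

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the archimedean local integral in the Ichino–Ikeda formula for $U(m+1)\times U(m)$ is defined over $\mathbb Q$. This holds for every signature, every pair of discrete series or limits of discrete series, and all $K$-finite vectors. The same holds for the Fourier–Jacobi integral on $U(n)\times U(n)$. The proof extends the scalar $K$-type method of Pitale, Saha and Schmidt to non-holomorphic representations and combines it with a seesaw induction.

## 1. Introduction

### 1.1. The problem and earlier work

Let $H\subset G$ be real unitary groups in $m$ and $m+1$ variables, and let $\pi,\sigma$ be tempered representations of $G,H$. The Ichino–Ikeda formula [II, NH], proved for unitary groups in [BLZZ, BCZ], relates automorphic periods to $L$-values. Its factor at a real place is
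$$I^*(v,u)=\frac1{\|v\|^2\|u\|^2}\int_H\langle\pi(h)v,v\rangle\langle\sigma(h)u,u\rangle\,dh .$$
Arithmetic applications require this number to be algebraic for algebraic vectors in discrete series. Grobner, Harris and Lin conjectured this for the minimal $K$-types occurring in their work on Deligne's conjecture [GHL, Conjecture 4.16]. They note that its failure would contradict the Tate conjecture.

The following cases were known.

* Definite unitary groups were treated by M. Harris [Ha, §4.1].
* Harris, Hsieh and Yamana [HHY, Appendix B] computed a holomorphic case for $U(2,1)\supset U(1,1)$ using a seesaw.
* The best previous result is due to Januszewski [Ja]. He gives a closed formula for $U(n-1,1)\supset U(n-2,1)$ on minimal $K$-types, where $\sigma$ is the particular discrete series that [GHL] attaches to $\pi$.

We settle the rationality question with no restriction on the real rank, on the relative position of $\pi$ and $\sigma$, or on the $K$-types.

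### 1.2. Conventions

A *hermitian space* is $V=\mathbb C^n$ with a form $\operatorname{diag}(\epsilon_1,\dots,\epsilon_n)$, $\epsilon_i=\pm1$, of signature $(p,q)$. Sums and tensor products carry the obvious bases. Put $G=U(V)$ and $K=G\cap U(n)$. The complexified Lie algebra $\mathfrak g=\mathfrak{gl}_n(\mathbb C)$ has the $\mathbb Q$-form $\mathfrak g_{\mathbb Q}=\mathfrak{gl}_n(\mathbb Q)$.

Write $g=\begin{pmatrix}a&b\\c&d\end{pmatrix}$ with respect to the positive and negative basis vectors, and put
$$\Delta(g)=\Delta_V(g)=|\det d|^2=|\det a|^2\ge1 .$$
This function is bi-$K$-invariant.

Let $D=\{z\in M_{p\times q}(\mathbb C):zz^*<1\}$. For $z\in D$ put
$$g_z=\exp\begin{pmatrix}0&w\\w^*&0\end{pmatrix},\qquad w=\sum_{j\ge0}\frac{(zz^*)^jz}{2j+1}.$$
Then $\Delta(g_z)=\det(1-zz^*)^{-1}$. We use the Haar measure
$$\int_Gf\,dg=\boldsymbol\pi^{-pq}\int_D\int_Kf(g_zk)\det(1-zz^*)^{-n}\,dk\,dz. \tag{1}$$
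Here $\boldsymbol\pi=3.14\ldots$, $dz$ is Lebesgue measure, and $\operatorname{vol}K=1$. The corresponding volume of the compact dual is rational. Replacing $V$ by $-V$ changes none of $G,K,\mathfrak g_{\mathbb Q},\Delta,dg$.

All vectors and matrix coefficients are $K$-finite. Let $\mathcal D(V)$ be the set of discrete series and limits of discrete series of $G$. These are tempered, and their infinitesimal characters lie in $(\mathbb Z+\frac{n-1}2)^n$.

A *rational model* of an irreducible unitarizable $(\mathfrak g,K)$-module $\pi$ is a $\mathfrak g_{\mathbb Q}$-stable $\mathbb Q$-form $\pi_{\mathbb Q}$, together with an invariant inner product that is $\mathbb Q$-valued on $\pi_{\mathbb Q}$. The form $\pi_{\mathbb Q}$ is unique up to $\mathbb C^\times$. This follows from Schur's lemma, because Hom between finitely generated $U(\mathfrak g_{\mathbb Q})$-modules commutes with extension of scalars.

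Hence the $\mathbb Q$-span of the *rational coefficients* $\langle\pi(g)v,v'\rangle$, with $v,v'\in\pi_{\mathbb Q}$, does not depend on the model. Let $\mathcal C(V)$ be the sum of these spans over all $\pi\in\mathcal D(V)$ that have a rational model. It is stable under multiplication by $\det^k$ for $k\in\mathbb Z$.

### 1.3. Results

The Weil representation $\omega_W$ of $U(W)$ acts on a space of polynomials, as recalled in §3.

**Theorem A.**

1. *Every $\pi\in\mathcal D(V)$ has a rational model.*
2. *Let $V=V'\oplus L$ with $\dim L=1$. For all $f\in\mathcal C(V)$ and $f'\in\mathcal C(V')$,*
$$\int_{U(V')}f(g)f'(g)\,dg\in\mathbb Q .$$
3. *For all $f,f'\in\mathcal C(W)$ and all polynomials $\Phi,\Phi'$ with rational coefficients,*
$$\int_{U(W)}f(h)f'(h)\langle\omega_W(h)\Phi,\Phi'\rangle\,dh\in\mathbb Q .$$

*The integrals converge absolutely.*

In particular, $I^*(v,u)\in\mathbb Q$ for nonzero $v\in\pi_{\mathbb Q}$ and $u\in\sigma_{\mathbb Q}$. This applies, for example, to highest weight vectors of minimal $K$-types, since their lines are cut out by $\mathbb Q$-linear equations. The integral in part 3 is the archimedean factor of the Fourier–Jacobi period formula of [BLX].

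The analytic input is the next theorem. Say that a smooth function $f$ on $G$ has *rational jet* if $(R(u)f)(1)\in\mathbb Q$ for all $u\in U(\mathfrak g_{\mathbb Q})$, where $R$ is right differentiation. Such functions form a $\mathbb Q$-algebra containing $\mathcal C(V)$.

**Theorem B.** *Let $f$ be a matrix coefficient of an irreducible $(\mathfrak g,K)$-module with infinitesimal character in $(\mathbb Z+\frac{n-1}2)^n$. Let $P$ be a regular function on the algebraic group $GL_n(\mathbb C)$. Then*
$$Z(s)=\int_GP(g)f(g)\Delta(g)^{-s}\,dg\qquad(\operatorname{Re}s\gg0)$$
*is a rational function of $s$. If $Pf$ has rational jet, then $Z\in\mathbb Q(s)$, and the integral is a rational number at every integer $s$ where it converges absolutely.*

These integrals include the doubling integrals of the Rallis inner product formula (see §5). Those were evaluated for holomorphic discrete series in [Ga, LL, EL], and for $U(2,1)$ in [Li].

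### 1.4. Method

Pitale, Saha and Schmidt [PSS, §5] evaluate a doubling integral for holomorphic discrete series of $Sp_{2n}(\mathbb R)$. They use a one-dimensional $K$-type in place of the minimal one, and embed the representation in a principal series. The integral then depends on the parameter only through a product of beta functions.

A general discrete series has no one-dimensional $K$-type. However, $Pf$ is a coefficient of $\pi\otimes F$ for a finite-dimensional $F$, and only the trivial $K$-type of this tensor product contributes to $Z(s)$. We apply their method there, and deform the principal series parameter to remove Jordan blocks.

Theorem B shows that theta lifting preserves rationality. Theorem A then follows by a seesaw induction modelled on Xue's proof of the local Gan–Gross–Prasad conjecture [Xu]. Seesaw identities for integrals of matrix coefficients appear in [GI].

## 2. Proof of Theorem B

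Standard facts on principal series, spherical functions and tempered coefficients can be found in [Kn].

**Averaging preserves rational jets.** Let $\psi$ be right $K$-finite with rational jet, and put $\psi^\natural(g)=\int_K\psi(gk)\,dk$. The element
$$C_K=\sum_{\epsilon_i=\epsilon_j}E_{ij}E_{ji}\in U(\mathfrak g_{\mathbb Q})$$
acts on each $K$-type by an integer, which is zero only for the trivial type. Thus $\psi^\natural=R\big(\prod_e(1-C_K/e)\big)\psi$, where $e$ runs over finitely many nonzero integers. So $\psi^\natural$ has rational jet.

This proves the theorem for compact $G$. We may now assume $p\ge q\ge1$.

Let $MAN$ be a minimal parabolic subgroup. The elements $a_t\in A$ have eigenvalues $e^{\pm t_1},\dots,e^{\pm t_q},1,\dots,1$. For $\lambda\in\mathbb C^q$ put $e^\lambda(a_t)=\exp(2\sum\lambda_jt_j)$. Let $\varphi_\lambda$ be the spherical function of the normalized induction $\operatorname{Ind}(1\otimes e^\lambda)$. This representation has infinitesimal character
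$$\Big(\lambda_1,\dots,\lambda_q,\ \tfrac{p-q-1}2,\dots,-\tfrac{p-q-1}2,\ -\lambda_q,\dots,-\lambda_1\Big), \tag{2}$$
where the middle string has $p-q$ entries.

The counterpart of the beta product in [PSS] is Berezin's formula [UU, Ne]. For $\operatorname{Re}s$ large, locally uniformly in $\lambda$,
$$\int_G\varphi_\lambda\,\Delta^{-s}\,dg=\prod_{j=1}^q\frac{\Gamma(s-\frac{n-1}2+\lambda_j)\,\Gamma(s-\frac{n-1}2-\lambda_j)}{\Gamma(s-j+1)^2}. \tag{3}$$

**Step 1: reduction to the trivial $K$-type.** By Casselman's subrepresentation theorem, the given module embeds in a principal series $I_{\nu_0}$. Here $I_\nu=\operatorname{Ind}(\xi\otimes e^\nu)$, and $\xi$ is an irreducible representation of $M$.

Realize all the $I_\nu$ in the compact picture. There are fixed vectors $v,v^\vee$ such that $f_\nu(g)=\langle I_\nu(g)v,v^\vee\rangle$ satisfies $f_{\nu_0}=f$. The function $f_\nu(g)$ is continuous in $\nu$, and for bounded $\nu$ it is uniformly $O(\Delta(g)^C)$ for some $C$. Define $Z_\nu(s)$ by replacing $f$ with $f_\nu$.

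The function $P$ is a coefficient of a finite-dimensional algebraic representation $F$. Since $\Delta$ is bi-$K$-invariant, we may replace $Pf_\nu$ in $Z_\nu(s)$ by its two-sided $K$-average. This average has the form
$$\psi_\nu(g)=\langle(I_\nu\otimes F)(g)x,y\rangle,$$
where $x$ and $y$ are $K$-fixed.

**Step 2: generic $\nu$.** Filter $F$ as an $MAN$-module so that the quotients are its $A$-weight spaces $F_\mu$. Then $I_\nu\otimes F$ has a $G$-stable filtration with quotients
$$\operatorname{Ind}\big((\xi\otimes F_\mu|_M)\otimes e^{\nu+\mu}\big),$$
one for each weight $\mu$. The $K$-fixed vectors of this quotient form the space $(\xi\otimes F_\mu)^M$. The commutative algebra $\mathbb D(G/K)$ of invariant differential operators acts on this space by the eigencharacter of $\varphi_{\nu+\mu}$.

Let $\Lambda$ be the finite set of $\mu$ with $(\xi\otimes F_\mu)^M\neq0$. Call $\nu$ *generic* if the points $\nu+\mu$, for $\mu\in\Lambda$, lie in distinct Weyl orbits. This excludes only finitely many proper affine subspaces.

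For generic $\nu$ the eigencharacters are distinct, so $(I_\nu\otimes F)^K$ is a direct sum of eigenspaces. A bi-$K$-invariant eigenfunction of $\mathbb D(G/K)$ is a multiple of the corresponding spherical function. Decomposing $x$, we obtain
$$\psi_\nu=\sum_{\mu\in\Lambda}c_\mu(\nu)\,\varphi_{\nu+\mu},\qquad c_\mu(\nu)\in\mathbb C. \tag{4}$$

For $\mu\in\Lambda$, the representation $\operatorname{Ind}(1\otimes e^{\nu_0+\mu})$ is a subquotient of $I_{\nu_0}\otimes F$. Its infinitesimal character is therefore that of $I_{\nu_0}$ plus a weight of $F$. By (2) and the hypothesis,
$$\nu_0+\mu\in\big(\mathbb Z+\tfrac{n-1}2\big)^q. \tag{5}$$

**Step 3: passage to $\nu_0$.** The numbers $c_\mu(\nu)$ may be unbounded near $\nu_0$, so we use a degree bound. Write $\nu=\nu_0+\delta$. Choose a positive integer $\ell$ with $\ell\ge\frac{n-1}2+|(\nu_0+\mu)_j|$ for all $j$ and all $\mu\in\Lambda$. For large real $s$ and small $\delta$, put
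$$R_\delta(s)=Z_{\nu_0+\delta}(s)\prod_{j=1}^q\frac{\Gamma(s-j+1)^2}{\Gamma(s-\ell+\delta_j)\,\Gamma(s-\ell-\delta_j)} .$$

By (5), the two numbers $\ell-\frac{n-1}2\pm(\nu_0+\mu)_j$ are nonnegative integers, with sum at most $2\ell$. So (3), (4) and $\Gamma(s+1)=s\Gamma(s)$ show that, for generic $\nu$, $R_\delta$ is a polynomial in $s$ of degree at most $2\ell q$.

Let $\delta\to0$ with $\nu$ generic. By dominated convergence, $R_\delta(s)\to R_0(s)$ for all large $s$. By Lagrange interpolation, a pointwise limit of polynomials of bounded degree is a polynomial. Hence
$$Z(s)=R_0(s)\prod_{j=1}^q\frac{\Gamma(s-\ell)^2}{\Gamma(s-j+1)^2}\in\mathbb C(s).$$

**Step 4: the field of coefficients.** Suppose $Pf$ has rational jet. By (1),
$$Z(s)=\boldsymbol\pi^{-pq}\int_D\mathcal A(z)e^{-sS(z)}\,dz,$$
where
$$\mathcal A(z)=(Pf)^\natural(g_z)\det(1-zz^*)^{-n},\qquad S(z)=\sum_{j\ge1}\frac{\operatorname{tr}\big((zz^*)^j\big)}j .$$

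If $\psi$ has rational jet, the Taylor series of $\psi(\exp X)$ in the entries of $X$ has rational coefficients. The formula for $g_z$ therefore shows that $\mathcal A$, like $S$, has rational Taylor coefficients in $z,\bar z$.

We apply Laplace's method as $s\to+\infty$. The integral converges absolutely for some $s$, and $S(z)\ge\operatorname{tr}zz^*$. So the complement of any neighbourhood of $0$ contributes an exponentially small amount. Substituting $z\mapsto z/\sqrt s$ and expanding gives
$$Z(s)\sim\sum_{j\ge0}\gamma_j\,s^{-pq-j}.$$
Each $\gamma_j$ is a finite $\mathbb Q$-linear combination of the moments
$$\boldsymbol\pi^{-pq}\int_{\mathbb C^{pq}}z^\alpha\bar z^\beta e^{-\operatorname{tr}zz^*}dz=\delta_{\alpha\beta}\,\alpha! .$$
Thus the Laurent series of the rational function $Z$ at infinity has rational coefficients. So $Z$ is fixed by $\operatorname{Aut}(\mathbb C)$, and $Z\in\mathbb Q(s)$.

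Finally, suppose the integral converges absolutely at an integer $s_0$. Since $\Delta\ge1$, it is holomorphic for $\operatorname{Re}s>s_0$ and continuous for $\operatorname{Re}s\ge s_0$. Hence $Z$ has no pole at $s_0$, and the integral equals $Z(s_0)\in\mathbb Q$. ∎

## 3. The Weil representation

Let $X$ be a hermitian space with signs $\epsilon_1,\dots,\epsilon_r$. Put $\Omega_X=\mathbb C[x_1,\dots,x_r]$, with inner product $\langle x^\alpha,x^\beta\rangle=\delta_{\alpha\beta}\,\alpha!$. Define
$$\omega_X(E_{ij})=A_iB_j,\qquad (A_i,B_i)=\begin{cases}(x_i,\ \partial_i)&\epsilon_i=1,\\(\partial_i,\ -x_i)&\epsilon_i=-1.\end{cases}$$
This is the Fock model of the oscillator representation, twisted by $\det^{-1/2}$. It integrates to a unitary representation of $U(X)$ itself.

The space $\Omega_{X,\mathbb Q}=\mathbb Q[x_1,\dots,x_r]$ is stable under $\mathfrak{gl}_r(\mathbb Q)$, and the inner product is rational on it. The restriction of $\omega_{X\oplus Y}$ to $U(X)\times U(Y)$ is $\omega_X\boxtimes\omega_Y$, compatibly with inner products and $\mathbb Q$-forms.

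**Lemma 1.** *Let $w(g)=\langle\omega_X(g)\Phi,\Phi'\rangle$ with $\Phi,\Phi'\in\Omega_X$. Then $|w|\ll\Delta_X^{-1/2}$. For large integers $\ell$, the function $\Delta_X^\ell w$ is the restriction of a regular function on $GL_r(\mathbb C)$.*

*Proof.* Near $1$, extend $w$ holomorphically to $GL_r(\mathbb C)$ and write $g=e^{Y_+}ke^{Y_-}$ with
$$Y_+=\begin{pmatrix}0&bd^{-1}\\0&0\end{pmatrix},\quad k=\begin{pmatrix}a-bd^{-1}c&0\\0&d\end{pmatrix},\quad Y_-=\begin{pmatrix}0&0\\d^{-1}c&0\end{pmatrix}.$$
Taylor expansion gives
$$w(g)=\big\langle\omega_X(k)e^{\omega_X(Y_-)}\Phi,\ e^{\omega_X(Y_+)^*}\Phi'\big\rangle .$$
Both $\omega_X(Y_-)$ and $\omega_X(Y_+)^*$ lower the degree, so the exponentials are finite sums. The operator $\omega_X(k)$ is $(\det d)^{-1}$ times a linear substitution built from the entries of $a-bd^{-1}c$ and $d^{-1}$. Therefore $w(g)$ is $(\det d)^{-1}$ times a polynomial in the entries of
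$$\widetilde g=\begin{pmatrix}a-bd^{-1}c&bd^{-1}\\-d^{-1}c&d^{-1}\end{pmatrix}.$$
By analyticity this holds on the whole connected group $U(X)$.

If $g(u,v)=(u',v')$, then $\widetilde g(u,v')=(u',v)$ and $|u|^2+|v'|^2=|u'|^2+|v|^2$. So $\widetilde g$ is a unitary matrix, which gives the bound.

Finally, $\overline{\det d}$ is the lower right minor of $g^{-1}$, so it is a regular function. The identity $(\det d)^{-1}=\overline{\det d}/\Delta_X$ gives the second claim. ∎

The last paragraph also shows that $\Delta_X$ is a regular function defined over $\mathbb Q$. In particular it has rational jet.

We let $U(V)\times U(W)$ act through $\omega_{V\otimes W}(g\otimes h)$. Up to powers of the two determinants, this is the usual Weil representation of the dual pair. Note that
$$\Delta_{V\otimes W}(1\otimes h)=\Delta_W(h)^{\dim V}. \tag{6}$$

## 4. Convergence

Let $\dim V=m$ and $g\in U(V)$. Let $x_1,\dots,x_m$ be the logarithms of the singular values of $g$. This multiset is symmetric about $0$. For $r>0$ put $N_g(r)=\#\{i:x_i>r\}$, and define
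$$|g|=\tfrac12\sum_i|x_i|=\int_0^\infty N_g\,dr,\qquad \rho_V(g)=\tfrac12\sum_{i<j}|x_i-x_j|=\int_0^\infty N_g(m-N_g)\,dr .$$
We use three standard facts.

* $\Delta_V(g)^{1/2}=\prod_{x_i>0}\cosh x_i\asymp e^{|g|}$.
* The Haar density in $KAK$ coordinates is $O(e^{2\rho_V(g)})$.
* Tempered coefficients are $O(\Xi_V)$, where Harish-Chandra's function satisfies $\Xi_V(g)\ll(1+|g|)^Ce^{-\rho_V(g)}$.

Let $\dim W=n$, and let $h\in U(W)$ have logarithmic singular values $y_j$. By the symmetry of the $y_j$,
$$|g\otimes h|=\tfrac12\sum_{i,j}|x_i-y_j|=\int_0^\infty\big(N_g(n-N_h)+N_h(m-N_g)\big)\,dr. \tag{7}$$

**Lemma 2.**

1. *The integrals in Theorem A converge absolutely.*
2. *If $\dim V\ge\dim W$, then $\int_{U(W)}\Delta_{V\otimes W}(g\otimes h)^{-1/2}\,\Xi_W(h)\,dh$ converges, locally uniformly in $g$.*
3. *If $\dim V'=m$ and $\dim W=n\in\{m,m+1\}$, then*
$$\int_{U(V')}\int_{U(W)}\Xi_{V'}(g)\,\Delta_{V'\otimes W}(g\otimes h)^{-1/2}\,\Delta_W(h)^{-1/2}\,\Xi_W(h)\,dh\,dg<\infty .$$

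*Proof.* In each case we bound the exponent of the integrand times the Haar density. Polynomial factors do not affect the conclusion.

(1) For $g\in U(V')$ we have $\rho_{V'\oplus L}(g)=\rho_{V'}(g)+|g|$. So the exponent for the first integral is $-|g|$. For the second it is $-|h|$, by Lemma 1.

(2) By the triangle inequality, $|g\otimes h|\ge|1\otimes h|-|g\otimes1|$. So we may take $g=1$. The exponent is then
$$\rho_W(h)-(\dim V)|h|\le-\int_0^\infty N_h^2\,dr\le-|h| .$$

(3) Write $\alpha=N_g(r)$ and $\beta=N_h(r)$. By (7), the exponent is
$$\rho_{V'}(g)+\rho_W(h)-|g\otimes h|-|h|=-\int_0^\infty\big((\alpha-\beta)^2+(n-m)(\alpha-\beta)+\beta\big)\,dr .$$
The integrand equals $(\alpha-\beta)^2+\beta$ if $n=m$, and $(\alpha-\beta)^2+\alpha$ if $n=m+1$. Since $\alpha,\beta$ are integers, both are at least
$$|\alpha-\beta|+\min(\alpha,\beta)\ge\tfrac12(\alpha+\beta).$$
The exponent is therefore at most $-\frac12(|g|+|h|)$. ∎

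## 5. Theta lifting preserves rationality

In this section $\dim V-\dim W\in\{0,1\}$ and $\tau\in\mathcal D(W)$. For $x=\Phi\otimes v$ and $x'=\Phi'\otimes v'$ in $\Omega_{V\otimes W}\otimes\tau$, define
$$T_{x,x'}(g)=\int_{U(W)}\langle\omega_{V\otimes W}(g\otimes h)\Phi,\Phi'\rangle\,\langle\tau(h)v,v'\rangle\,dh,\qquad B(x,x')=T_{x,x'}(1). \tag{8}$$
Extend these sesquilinearly. They converge by Lemmas 1 and 2.

Let $\Theta_V(\tau)$ be the space of $(\mathfrak g_W,K_W)$-coinvariants of $\Omega_{V\otimes W}\otimes\tau$. Up to determinant twists, it is the usual big theta lift of $\tau^\vee$. Since $\mathcal D$ is stable under duals and twists, the published results we need take the following form.

* **(T1)** (Howe [Ho].) The module $\Theta_V(\tau)$ has finite length. If it is nonzero, it has a unique irreducible quotient $\theta_V(\tau)$.
* **(T2)** (Paul [P1, P2]; see also [At, §3] and [Xu, §3].) If $\Theta_V(\tau)\ne0$, then $\theta_V(\tau)\in\mathcal D(V)$. Conversely, let $\pi\in\mathcal D(V)$ with $\dim V\ge1$. Then there are $k\in\mathbb Z$, a space $W$ of dimension $\dim V-1$, and $\tau\in\mathcal D(W)$ such that $\theta_V(\tau)\cong\pi\otimes\det^k$. The twist is chosen to make one entry of the Harish-Chandra parameter zero in Paul's normalization.
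* **(T3)** (Harris–Li–Sun [HLS, Theorem A.5].) The hermitian form $B$ is positive semidefinite. The hypotheses of that theorem are that $\tau$ is tempered and that the Weil coefficients are integrable against $\Xi_W$. The latter is Lemma 2(2).
* **(T4)** (Ichino [Ic, Proposition 1.2].) If $\dim V=\dim W+1$ and $\Theta_V(\tau)\neq0$, then $B\ne0$. This proposition has a local proof and is unconditional.

**Proposition 3.** *Suppose $\tau$ has a rational model. Put $\mathcal M=(\Omega_{V\otimes W}\otimes\tau)/\operatorname{rad}B$.*

*If $\mathcal M=0$, then all $T_{x,x'}$ vanish. Otherwise $\mathcal M\cong\theta_V(\tau)$, and this representation has a rational model. Its rational coefficients are exactly the functions $T_{x,x'}$ with $x,x'\in\Omega_{V\otimes W,\mathbb Q}\otimes\tau_{\mathbb Q}$.*

*In both cases these functions belong to $\mathcal C(V)$.*

*Proof.* Applying an element of the Lie algebra of $U(W)$ diagonally to $x$ replaces the integrand in (8) by a right derivative. The integrand and its derivative are both integrable, so the derivative has integral zero. Thus $x\mapsto T_{x,x'}$ factors through $\Theta_V(\tau)$.

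The form $B$ is invariant under $(\mathfrak g_V,K_V)$. By (T1) and (T3), $\mathcal M$ is a unitarizable quotient of $\Theta_V(\tau)$ of finite length. It is therefore semisimple, and so it is zero or $\theta_V(\tau)$.

By Lemma 2(2) we may differentiate under the integral sign, which gives
$$R(u)T_{x,x'}=T_{ux,x'}\qquad(u\in U(\mathfrak g_V)).$$
So $T_{x,x'}$ is $K_V$-finite, and by (T1) it is finite under the centre of $U(\mathfrak g_V)$. Hence it is real analytic. Its derivatives at $1$ are the numbers $B(ux,x')$. Since $U(V)$ is connected, $T_{x,x'}$ is the matrix coefficient of $(\mathcal M,B)$ attached to the images of $x,x'$. In particular it vanishes if $\mathcal M=0$.

Now let $\Phi,\Phi',v,v'$ be rational. By Lemma 1 and (6),
$$\langle\omega_{V\otimes W}(1\otimes h)\Phi,\Phi'\rangle=P(h)\Delta_W(h)^{-s_0}$$
for an integer $s_0$ and a regular function $P$. The left side and $\Delta_W$ have rational jets, so $P$ does too. Theorem B gives $B(x,x')\in\mathbb Q$.

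Consequently $\operatorname{rad}B$ is defined over $\mathbb Q$. The image of $\Omega_{V\otimes W,\mathbb Q}\otimes\tau_{\mathbb Q}$, with the inner product $B$, is then a rational model of $\mathcal M$. The last assertion follows from (T2). ∎

**Corollary 4.** *Every $\pi\in\mathcal D(V)$ has a rational model. If $\dim V\ge1$, there are $k\in\mathbb Z$ and a space $W$ of dimension $\dim V-1$ with the following property. For each rational coefficient $f$ of $\pi$, the function $f\det^k$ is a $\mathbb Q$-linear combination of integrals (8) with rational $\Phi,\Phi',v,v'$.*

*Proof.* Induct on $\dim V$. Dimension $0$ is trivial. Otherwise choose $k,W,\tau$ by (T2). By induction $\tau$ has a rational model. By (T4), $B\neq0$; for $W=0$ this is obvious. Now apply Proposition 3 and the uniqueness of rational models. ∎

This proves part 1 of Theorem A.

## 6. The seesaw induction

Let $\mathrm{Bes}(m)$ denote part 2 of Theorem A for all $V',L$ with $\dim V'=m$. Let $\mathrm{FJ}(n)$ denote part 3 for all $W$ of dimension $n$. The statement $\mathrm{FJ}(0)$ is trivial. We prove
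$$\mathrm{FJ}(m)\ \Longrightarrow\ \mathrm{Bes}(m)\ \Longrightarrow\ \mathrm{FJ}(m+1).$$

Let $V=V'\oplus L$ with $\dim V'=m$ and $\dim L=1$, and let $\dim W=n\in\{m,m+1\}$. Take $f_1\in\mathcal C(V')$ and $f_2\in\mathcal C(W)$. Let $w_1$ and $w_2$ be coefficients of $\omega_{V'\otimes W}$ and $\omega_{L\otimes W}$ attached to rational polynomials. Note that $L\otimes W=\pm W$. Consider
$$J=\int_{U(V')}\int_{U(W)}f_1(g)\,w_1(g\otimes h)\,w_2(h)\,f_2(h)\,dh\,dg .$$
By Lemmas 1 and 2(3), this converges absolutely. We evaluate it in both orders.

**Integrating first over $h$.** We have
$$\Omega_{V\otimes W,\mathbb Q}=\Omega_{V'\otimes W,\mathbb Q}\otimes\Omega_{L\otimes W,\mathbb Q}.$$
So $w_1(g\otimes h)w_2(h)$ is the restriction to $U(V')\times U(W)$ of a coefficient of $\omega_{V\otimes W}$ attached to rational pure tensors. Hence
$$J=\int_{U(V')}T(g)f_1(g)\,dg, \tag{9}$$
where $T$ is the lift (8) of $f_2$ from $W$ to $V$. Since $\dim V-\dim W\in\{0,1\}$, Proposition 3 gives $T\in\mathcal C(V)$. So (9) is an integral of the type in $\mathrm{Bes}(m)$.

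**Integrating first over $g$.** We obtain
$$J=\int_{U(W)}T'(h)f_2(h)w_2(h)\,dh, \tag{10}$$
where $T'$ is the lift (8) of $f_1$ from $V'$ to $W$. Since $\dim W-\dim V'\in\{0,1\}$, Proposition 3 gives $T'\in\mathcal C(W)$. So (10) is an integral of the type in $\mathrm{FJ}(n)$, for the space $L\otimes W$.

**Proof that $\mathrm{FJ}(m)$ implies $\mathrm{Bes}(m)$.** Consider $\int_{U(V')}ff'$. By linearity, assume that $f$ is a rational coefficient of a single $\pi\in\mathcal D(V)$. Replacing $(f,f')$ by $(f\det^k,f'\det^{-k})$ does not change the integral.

By Corollary 4, we may thus assume that $f$ is a lift (8), with rational data, from a space $W$ of dimension $m$. By linearity again, we may take its polynomials to be pure tensors. The integral then has the form (9) with $n=m$. It equals (10), which is rational by $\mathrm{FJ}(m)$.

**Proof that $\mathrm{Bes}(m)$ implies $\mathrm{FJ}(m+1)$.** Consider $\int_{U(W)}ff'w_2$ with $\dim W=m+1$. By the same twisting and Corollary 4, we may assume that $f$ is a lift, with rational data, from a space $V'$ of dimension $m$.

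Take $L$ positive, so that $L\otimes W=W$. The integral then has the form (10) with $n=m+1$. It equals (9), which is rational by $\mathrm{Bes}(m)$.

This completes the proof of Theorem A. ∎

## 7. Consequences

**Corollary 5.** *Let $V=V'\oplus L$ with $\dim L=1$, and let $\pi\in\mathcal D(V)$, $\sigma\in\mathcal D(V')$. Let $E\subset\mathbb C$ be a subfield stable under complex conjugation. Then $I^*(v,u)\in E$ for all nonzero $v\in\pi_{\mathbb Q}\otimes E$ and $u\in\sigma_{\mathbb Q}\otimes E$. If $E$ is totally real or CM, then*
$$\gamma\big(I^*(v,u)\big)=I^*(\gamma v,\gamma u)\qquad\text{for all }\gamma\in\operatorname{Aut}(\mathbb C).$$

*Proof.* Expand $v$ and $u$ in rational bases and apply Theorem A. For the second claim, note that $\gamma$ commutes with complex conjugation on $E$. ∎

For the global consequence, let $F/F^+$ be a CM extension with quadratic character $\eta$. Let $V=V'\oplus L$ be hermitian spaces over $F$, with $\dim V'=m\ge1$ and $\dim L=1$. Put $H=U(V')$.

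Let $\pi,\sigma$ be everywhere tempered cuspidal representations of $U(V),H$ with generic Arthur parameters $\Pi,\Sigma$. Assume that their archimedean components are discrete series or limits of discrete series. The signatures are arbitrary.

Take nonzero factorizable forms $\phi\in\pi$ and $\phi'\in\sigma$ whose archimedean components are rational, with respect to bases adapted to $V_v=V'_v\oplus L_v$. Let $S$ be a finite set of places, containing the archimedean ones, outside which all data are unramified. At finite places use measures that give rational volume to compact open subgroups, and volume $1$ to hyperspecial subgroups outside $S$.

**Corollary 6.** *With Tamagawa measures on the left, there is $r\in\mathbb Q$ such that*
$$\frac{\big|\int_{H(F^+)\backslash H(\mathbb A)}\phi\phi'\big|^2}{\|\phi\|^2\|\phi'\|^2}=r\cdot\frac{L^S(\frac12,\Pi\times\Sigma)\prod_{i=1}^{m+1}L^S(i,\eta^i)}{L^S(1,\Pi,\mathrm{As}^{(-1)^{m+1}})\,L^S(1,\Sigma,\mathrm{As}^{(-1)^m})}\prod_{v\in S,\ v\nmid\infty}I_v^*(\phi_v,\phi'_v).$$

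*Proof.* Use the measure (1) at the real places. The product of the local measures is $C$ times the Tamagawa measure, for some $C>0$. The Ichino–Ikeda formula [BLZZ, BCZ] is the stated identity with
$$r=2^{-\beta}C^{-1}\prod_{v\mid\infty}I_v^*(\phi_v,\phi_v')$$
for an integer $\beta$.

Our measures give the compact duals rational volume. By the Gauss–Bonnet formula [Hd], they give $H(F^+)\backslash H(\mathbb A)$ rational volume. The Tamagawa number is $2$, so $C\in\mathbb Q^\times$. The remaining factors are rational by Theorem A. ∎

**An example.** Rational jets and convergence alone do not force an integral to be rational. Let $H=U(1,1)\subset U(2,1)$ be the stabilizer of the positive vector $e_2$. The spherical limit of discrete series of $U(2,1)$, with unit spherical vector $v_0$, has spherical function
$$\varphi_0=\mathcal F(\Delta),\qquad \mathcal F(t)=\frac{\log t}{t-1}.$$
On $H$ the radial measure is $d\Delta$. Thus $\int_H\varphi_0\,\Delta^{-1}\,dh=\boldsymbol\pi^2/6$, although the integrand has rational jet.

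In contrast, the diagonal coefficient of $E_{23}v_0$ restricts to $-\bar d\,\mathcal F'(\Delta)$ on $H$. Pairing it with the limit of discrete series coefficient $\bar d^{-1}$ gives $-\int_1^\infty\mathcal F'(t)\,dt=1$, in agreement with Theorem A.

**Scope.** We prove rationality and do not give a closed formula. We use the rational structure coming from the Lie algebra. The conjecture in [GHL] is phrased with de Rham structures, in which root vectors are rescaled by CM periods; [Ja] explains why a restriction on the vectors is then expected to be necessary. Since $I^*$ depends only on the lines through its arguments, Corollary 5 applies unchanged to weight vectors of any structure obtained from ours by rescaling weight spaces.
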